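\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage[titletoc,title]{appendix}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\II}{\mathbb I}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}

\title{High Contrast Transmission and Fabry-P\'erot-type Resonances\\ at All Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

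\begin{document}
\maketitle

\begin{abstract}
\noindent An acoustic inclusion whose mass density and bulk modulus are both of order $\tau\ll1$ has scattering resonances close to its Neumann frequencies $\omega_j$. Li and Sini proved this in a bounded frequency window, for $\tau$ below a threshold that depends on the window. We obtain statements in which one threshold and one set of constants serve for all frequencies.
\begin{enumerate}
\item If the inclusion is smooth, nontrapping and slower than the background, all the resonances in a fixed infinite strip lie within $C\tau$ of the real axis.
\item Apart from the Minnaert pair, and up to symmetry, these resonances form a sequence $z_j(\tau)$ with $\sup_j|z_j(\tau)-\omega_j|\to0$ as $\tau\to0$. They obey a Weyl law with the optimal remainder, uniformly in $\tau$. No convexity and no condition on the interior billiard is assumed.
\item If the inclusion is faster than the background, and is convex and $C^1$, the resonance-free strip has width exactly of order $\tau$. The same holds for a class of nonconvex Lipschitz inclusions.
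\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded connected Lipschitz domain with boundary $\Gamma$ and connected exterior $\Omega_+:=\R^3\setminus\overline\Omega$. For positive constants $\rho_0,k_0,\rho_1,k_1$ and a contrast parameter $\tau>0$, set
\begin{align*}
\rho_\tau(x):=\begin{cases}\rho_0,&x\in\Omega_+,\\ \rho_1\tau,&x\in\Omega,\end{cases}
\qquad
k_\tau(x):=\begin{cases}k_0,&x\in\Omega_+,\\ k_1\tau,&x\in\Omega.\end{cases}
\end{align*}
We study the Hamiltonian
\begin{align*}
H_{\rho_\tau,k_\tau}u:=-k_\tau\nabla\cdot\frac1{\rho_\tau}\nabla u,\qquad
D(H_{\rho_\tau,k_\tau}):=\Big\{u\in H^1(\R^3):\ \nabla\cdot\frac1{\rho_\tau}\nabla u\in L^2(\R^3)\Big\},
\end{align*}
which is nonnegative and self-adjoint in $L^2(\R^3,k_\tau^{-1}dx)$. Its resolvent $R_{H_{\rho_\tau,k_\tau}}(z):=(H_{\rho_\tau,k_\tau}-z^2)^{-1}$ continues meromorphically from $\im z>0$ to $\CC$ as a map from $L^2_{\rm comp}$ to $L^2_{\rm loc}$. The poles are the scattering resonances, and the multiplicity of a resonance is the rank of its resonant projection \cite[Chapter 4]{DZ}. The interior and exterior wave speeds are
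\begin{align*}
c_1:=\sqrt{k_1/\rho_1}\qquad\text{and}\qquad c_0:=\sqrt{k_0/\rho_0}.
\end{align*}
A gas bubble in a liquid corresponds to $\tau\ll1$ and $c_1<c_0$. We write $0=\mu_0^2<\mu_1^2\le\mu_2^2\le\cdots$ for the Neumann eigenvalues of $\Omega$, and call $\omega_j:=c_1\mu_j$ the Neumann frequencies.

For fixed $\tau$, the high frequency resonances are well understood when $\Omega$ is smooth and strictly convex. If $c_1<c_0$, some of them approach the real axis faster than any power of the frequency \cite{PV}. If $c_1>c_0$, there is a resonance-free strip \cite{CPV99}. Cardoso, Popov and Vodev \cite{CPV01} found, for suitable values of the coupling constant, a band of resonances which is separated from the others by a gap and satisfies a Weyl formula. Galkowski \cite{G19} obtained sharp bounds for the imaginary parts, above a frequency that depends on the coefficients. For star-shaped Lipschitz domains, Moiola and Spence \cite{MS} proved that there is a resonance-free strip when $\rho_1\tau\le\rho_0$ and $k_1\tau\ge k_0$. The second inequality fails at high contrast.

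The limit $\tau\to0$ has mostly been studied at bounded frequencies. The zero Neumann eigenvalue produces the two Minnaert resonances \cite{AFGLZ}. Li and Sini \cite[Theorems 3.1 and 4.1]{LS} showed, for $C^{1,1}$ boundaries, that each of the other Neumann frequencies produces resonances too, which they named Fabry-P\'erot-type resonances. Given a bounded interval $I$, and for $\tau$ below a threshold depending on $I$, these are the only resonances near $I$, and each has imaginary part of order $\tau$. Mantile and Posilicano \cite{MP} obtained analytic expansions for small inclusions, and Ammari, Li, Liu, Shao and Uhlmann \cite{ALLSU} treated systems of resonators by means of a frequency-dependent capacitance matrix. These expansions are made about a fixed Neumann frequency. The last paper also bounds the capacitance matrix of a smooth nontrapping resonator at high frequency, and identifies a regime in which the reduction remains perturbative.

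Such reductions treat one eigenspace at a time, and they cannot reach all frequencies. Near the frequency $r$ the mean spacing of the $\omega_j$ is of order $r^{-2}$, while the natural bound for the boundary perturbation grows like $\tau r$. To our knowledge, no description of the Fabry-P\'erot resonances that is uniform in both frequency and contrast has been given in three dimensions.
\bigskip

Our contributions are the following.
\begin{enumerate}
\item Let $\Omega$ be smooth and nontrapping, and let $c_1<c_0$. Fix any strip that is narrower than the resonance-free strip of the sound-soft obstacle $\Omega$. We prove that, for $\tau\le\tau_0$, every resonance in this strip satisfies
\begin{align*}
-C\tau\le\im z<0,
\end{align*}
with $\tau_0$ and $C$ independent of $\re z$ (see Theorem \ref{th:gap}). In particular, the band structure does not require convexity. The conclusion is false for the ball when $c_1\ge c_0$, and some hypothesis on the exterior is necessary (see Remark \ref{re:sharp}).

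\item Our main result identifies the whole band with the Neumann spectrum. Under the same hypotheses, list the Fabry-P\'erot resonances with positive real part as $z_1(\tau),z_2(\tau),\dots$, by increasing real part. Then
\begin{align*}
\lim_{\tau\to0}\ \sup_{j\ge1}\,|z_j(\tau)-\omega_j|=0,\qquad
\#\{j:\re z_j(\tau)\le r\}=\frac{|\Omega|}{6\pi^2c_1^3}r^3+O(r^2),
\end{align*}
where the remainder is uniform in $\tau$ (see Theorem \ref{th:main}). For this class of resonators, this extends \cite[Theorem 3.1]{LS} from a bounded interval to the whole real line. We believe that both statements are new even for strictly convex domains. We do not obtain a rate for the uniform convergence of the real parts.

\item For $c_1>c_0$, it was observed in \cite{LS} that the resonance-free strip can only have width $O(\tau)$. We prove the matching lower bound for all convex $C^1$ domains, and for Lipschitz domains that are star-shaped in a quantitative sense. We also bound the cut-off resolvent by $C/(\tau|z|)$ at high real frequencies (see Theorem \ref{th:fast}).
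\end{enumerate}

The first two results rest on the following observation. Interior waves can have large boundary traces only when they are nearly tangent to $\Gamma$. If $c_1<c_0$, such waves are totally reflected, and on them the exterior Dirichlet-to-Neumann map is self-adjoint and negative up to a bounded error. We add this large part to the Neumann Laplacian. What remains is a perturbation of size $\tau$ at every frequency. The part that was added has small rank, and it is absorbed by a lower bound on the local density of the Neumann spectrum. We prove that bound for every smooth domain.

Section \ref{sec:pre} reduces the problem to $\Omega$ and treats bounded frequencies. Sections \ref{sec:gap}, \ref{sec:uniform} and \ref{sec:fast} prove the three results in turn. Appendix \ref{sec:app} recalls the Gohberg-Sigal theory and proves the density bound.

\section{Preliminaries}\label{sec:pre}

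We first fix the notation, and then describe the resonances in bounded sets.

\subsection{Notations}

We use the parameters
\begin{align*}
\delta:=\frac{\rho_1\tau}{\rho_0},\qquad n:=\frac{c_1}{c_0},\qquad \lambda:=\frac z{c_1}.
\end{align*}
The unit normal $\nu$ points out of $\Omega$, $\gamma$ is the trace on $\Gamma$, $\II$ is the identity, and $B_R$ is a fixed large ball about the origin containing $\overline\Omega$. Volume $L^2$ norms are written $\|\cdot\|$. The norm and the inner product of $L^2(\Gamma)$ are written $\|\cdot\|_\Gamma$ and $\langle\cdot,\cdot\rangle$, and the latter also denotes duality. For $k\ge1$ we set
\begin{align*}
\|u\|_{H^1_k}^2:=\|\nabla u\|^2+k^2\|u\|^2,\qquad
\|f\|_{H^s_k(\Gamma)}:=\|(k^2-\Delta_\Gamma)^{s/2}f\|_\Gamma .
\end{align*}
The second norm is used only for smooth $\Gamma$. The trace theorem gives
\begin{align}\label{eq:trace}
k^{1/2}\|\gamma u\|_\Gamma\le C\|u\|_{H^1_k(\Omega)},\qquad \|\gamma u\|_{H^{1/2}_k(\Gamma)}\le C\|u\|_{H^1_k(\Omega)}.
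\end{align}
The nonnegative Neumann Laplacian of $\Omega$ is denoted by $L$, and is also regarded as a map from $H^1(\Omega)$ to its antidual $H^1(\Omega)^*$.

Let $R_0(\kappa)$ and $R_D(\kappa)$ be the continuations from $\im\kappa>0$ of $(-\Delta-\kappa^2)^{-1}$ in $\R^3$, and in $\Omega_+$ with the Dirichlet condition. The second has no real poles. Away from its poles, the exterior Dirichlet-to-Neumann map $D_N(\kappa):H^{1/2}(\Gamma)\to H^{-1/2}(\Gamma)$ is the holomorphic family given by
\begin{align}\label{eq:DN}
D_N(\kappa)f=\partial_\nu\big(w+R_D(\kappa)(\Delta+\kappa^2)w\big).
\end{align}
Here $w\in H^1(\Omega_+)$ is any function with bounded support, trace $f$ and $\Delta w\in L^2$. Green's formula and analytic continuation show that
\begin{align}\label{eq:sym}
\int_\Gamma (D_N(\kappa)f)\,g=\int_\Gamma f\,(D_N(\kappa)g).
\end{align}

For a smooth real vector field $Z$, a smooth real function $m$ and $\kappa\in\R$, the Rellich identity reads
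\begin{align}\label{eq:rellich}
2\re\big[(Z\cdot\nabla\bar w+m\bar w)(\Delta+\kappa^2)w\big]
={}&\nabla\cdot\Big[2\re\big((Z\cdot\nabla\bar w+m\bar w)\nabla w\big)+(\kappa^2|w|^2-|\nabla w|^2)Z-|w|^2\nabla m\Big]\notag\\
&-2\re\sum_{i,j}\partial_iZ_j\,\partial_iw\,\partial_j\bar w+|w|^2\Delta m\notag\\
&+(\nabla\cdot Z-2m)(|\nabla w|^2-\kappa^2|w|^2).
\end{align}
If $\Gamma$ is smooth, we may take $m=0$ and a compactly supported $Z$ equal to $\nu$ on $\Gamma$. For $w$ in $H^2(\Omega)$ or $H^2(\Omega_+)$ and $0\le\kappa\le k$, this gives
\begin{align}\label{eq:rellich2}
\Big|\,\|\partial_\nu w\|_\Gamma^2-\|\nabla_\Gamma w\|_\Gamma^2+\kappa^2\|w\|_\Gamma^2\Big|\le C\big(\|w\|_{H^1_k}^2+\|(\Delta+\kappa^2)w\|^2\big).
\end{align}
Positive constants $c,C$ may change from line to line. They never depend on $\delta$ or $k$.

\subsection{Scattering resonances}

As in \cite[Section 4]{LS}, we use a variational reduction to $\Omega$. Let $\mathcal U$ be the set of $\lambda$ such that $n\lambda$ is not a pole of $R_D$, and define
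\begin{align*}
T_\delta(\lambda):=L-\lambda^2-\delta\gamma^*D_N(n\lambda)\gamma:\ H^1(\Omega)\to H^1(\Omega)^*,\qquad\lambda\in\mathcal U.
\end{align*}
Since $-D_N(0)$ is positive and $D_N(\kappa)-D_N(0)$ is compact, this operator is Fredholm of index zero for $\delta\ge0$. The points at which it is not invertible are called its characteristic values; see Appendix \ref{sec:GS}.

\begin{lemma}\label{le:red}
Let $\delta>0$ and $\lambda\in\mathcal U$. Then $z=c_1\lambda$ is a resonance if and only if $\lambda$ is a characteristic value of $T_\delta$. If $\re\lambda>0$, the two multiplicities agree. The characteristic values lie in $\im\lambda<0$ and are symmetric under $\lambda\mapsto-\bar\lambda$.
\end{lemma}

\begin{proof}
For $\im z>0$ and $F\in L^2_{\rm comp}$, the restriction of $R_{H_{\rho_\tau,k_\tau}}(z)F$ to $\Omega$ is
\begin{align*}
u=T_\delta(\lambda)^{-1}\big(c_1^{-2}F|_\Omega+\delta c_0^{-2}\gamma^*\partial_\nu R_D(n\lambda)F|_{\Omega_+}\big).
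\end{align*}
Its restriction to $\Omega_+$ solves the exterior Dirichlet problem with source $c_0^{-2}F$ and data $\gamma u$. These formulas continue to $\mathcal U$. As $L^2(\Omega)$ is dense in $H^1(\Omega)^*$, the resolvent and $T_\delta^{-1}$ have the same poles there.

If $\re z>0$, the multiplicity of $z$ is the algebraic multiplicity of $z^2$ as an eigenvalue of the operator $H_\theta$ obtained by complex scaling outside $B_R$, with $-\arg z<\theta<\pi/2$. The same holds for the exterior Dirichlet problem \cite[Section 4.5]{DZ}. Multiply $H_\theta-z^2$ by $c_1^{-2}$ in $\Omega$ and by $\delta c_0^{-2}$ in $\Omega_+$, and view it as a map from $H^1(\R^3)$ to $H^{-1}(\R^3)$. This does not change the Jordan chains. An extension operator with values supported in $B_R$ identifies $H^1(\R^3)$ with $H^1(\Omega)\oplus H^1_0(\Omega_+)$, and the map becomes
\begin{align}\label{eq:block}
\begin{bmatrix}L-\lambda^2+\delta A_{11}(\lambda)&\delta A_{12}(\lambda)\\ \delta A_{21}(\lambda)&\delta A_{22}(\lambda)\end{bmatrix}.
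\end{align}
The $A_{ij}$ do not depend on $\delta$, and $A_{22}$ is the scaled exterior Dirichlet operator, which is invertible for $\lambda\in\mathcal U$. Eliminating the second component amounts to solving the exterior Dirichlet problem, so the Schur complement is $T_\delta(\lambda)$. Hence the multiplicities agree.

There are no poles in $\im z>0$, and $T_\delta(0)$ is positive definite. For real $\kappa\neq0$, Rellich's uniqueness theorem gives
\begin{align}\label{eq:flux}
\kappa\im\langle D_N(\kappa)f,f\rangle>0\qquad\text{if }f\ne0.
\end{align}
So a null vector at a real $\lambda\ne0$ has zero Cauchy data on $\Gamma$, and therefore vanishes. The symmetry follows by complex conjugation.
\end{proof}

For $C^{1,1}$ boundaries, the next lemma is essentially contained in \cite[Lemmas 2.2 and 4.4, Theorems 3.1 and 4.1]{LS}. We give a short proof because we need it for Lipschitz boundaries.

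\begin{lemma}\label{le:low}
The following statements hold as $\delta\to0$.
\begin{enumerate}[(a)]
\item In a compact subset of $\mathcal U$, every characteristic value satisfies $\dist(\lambda^2,\spec L)\le C\delta$.
\item A small fixed disc about $\mu_j>0$ contains exactly $\dim\ker(L-\mu_j^2)$ characteristic values, counted with multiplicity. They satisfy $-C\delta\le\im\lambda\le-c\delta$, with constants depending on $j$.
\item A small fixed disc about $0$ contains exactly two. If $\mathcal C_\Omega$ is the capacitance of $\Omega$, they are
\begin{align*}
\lambda_\pm=\pm\Big(\frac{\delta\mathcal C_\Omega}{|\Omega|}\Big)^{1/2}-i\,\frac{\delta n\mathcal C_\Omega^2}{8\pi|\Omega|}+O(\delta^{3/2}).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
On a compact set, $T_\delta(\lambda)=L-\lambda^2+O(\delta)$, and $(L-\lambda^2)^{-1}:H^1(\Omega)^*\to H^1(\Omega)$ has norm at most $C/\dist(\lambda^2,\spec L)$. This proves (a), and the generalized Rouch\'e theorem gives the counts in (b) and (c).

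Suppose that $T_\delta(\lambda)u=0$ and $\|u\|=1$ along a sequence with $\delta\to0$ and $\lambda\to\mu_j>0$. Then $u$ is bounded in $H^1(\Omega)$, and $(L+1)u=(\lambda^2+1)u+O(\delta)$. So a subsequence converges in $H^1(\Omega)$ to a Neumann eigenfunction $e$, and $\gamma e\ne0$ by unique continuation. By \eqref{eq:flux},
\begin{align*}
-\delta^{-1}\im\lambda^2=\im\langle D_N(n\lambda)\gamma u,\gamma u\rangle\longrightarrow\im\langle D_N(n\mu_j)\gamma e,\gamma e\rangle>0.
\end{align*}
This completes (b).

The single-layer operator satisfies $S_\kappa=S_0+\frac{i\kappa}{4\pi}\langle\cdot,1\rangle+O(\kappa^2)$, and $\mathcal C_\Omega=\langle S_0^{-1}1,1\rangle$. The jump relation and the divergence theorem give
\begin{align*}
-\langle D_N(\kappa)1,1\rangle=\langle S_\kappa^{-1}1,1\rangle+O(\kappa^2)=\mathcal C_\Omega-\frac{i\kappa}{4\pi}\mathcal C_\Omega^2+O(\kappa^2).
\end{align*}
Near $\lambda=0$, eliminating the functions of mean zero reduces $T_\delta(\lambda)u=0$ to the scalar equation $|\Omega|\lambda^2=-\delta\langle D_N(n\lambda)1,1\rangle+O(\delta^2)$. Since $\lambda=O(\delta^{1/2})$, the expansion in (c) follows. Both signs occur, by symmetry.
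\end{proof}

\section{Localization of Fabry-P\'erot resonances at all frequencies}\label{sec:gap}

In this section and the next, we assume that
\begin{align}\label{eq:H}
\Gamma\text{ is }C^\infty,\qquad \Omega\text{ is nontrapping},\qquad c_1<c_0 .
\end{align}
Nontrapping means that the generalized rays in $\Omega_+$ leave $B_R$ in a uniformly bounded time. Nothing is assumed about the rays in $\Omega$. By the theorems of Vainberg and of Melrose and Sj\"ostrand \cite{Va,MeS} (see also \cite[Section 4.6]{DZ}), each horizontal strip contains finitely many poles of $R_D$, and there the cut-off resolvent is $O(|\kappa|^{-1})$ at infinity. Thus the poles are at a distance $\sigma_D>0$ from $\R$. We fix $\sigma\in(0,\sigma_D/n)$, so that for $\chi\in C_c^\infty(\R^3)$
\begin{align}\label{eq:NT}
\|\chi R_D(n\lambda)\chi\|_{L^2\to L^2}\le\frac{C}{1+|\lambda|},\qquad|\im\lambda|\le\sigma.
\end{align}
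This is the only use of the nontrapping hypothesis. For $k\ge1$, put
\begin{align*}
\mathcal S_k:=\{\lambda\in\CC:\ |\re\lambda-k|\le1,\ |\im\lambda|\le\sigma\}.
\end{align*}
On this set $|\lambda^2-k^2|\le Ck$.

\subsection{Decomposition of the Dirichlet-to-Neumann map}

For real frequencies, the following bounds are known; see Baskin, Spence and Wunsch \cite{BSW}, whose comparison with a damped problem we follow.

\begin{lemma}\label{le:ext}
Let $k\ge1$ and $\lambda\in\mathcal S_k$.
\begin{enumerate}[(a)]
\item If $F\in L^2(\Omega_+)$ is supported in $B_R$ and $w=R_D(n\lambda)F$, then $\|w\|_{H^1_k(\Omega_+\cap B_R)}+\|\partial_\nu w\|_\Gamma\le C\|F\|$.
\item $\|D_N(n\lambda)f\|_{H^{-1/2}_k(\Gamma)}\le C\|f\|_{H^{1/2}_k(\Gamma)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $H^1_k$ bound on any ball follows from \eqref{eq:NT} by testing the equation with $\chi^2w$. The bound for $\partial_\nu w$ then follows from \eqref{eq:rellich2}, applied to $\chi w$ with $\kappa=nk$ and $\chi=1$ near $\overline\Omega$.

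(b) Let $f$ be smooth, and let $v\in H^2(\Omega_+)$ solve $(\Delta+(nk+i)^2)v=0$ with trace $f$. The imaginary and real parts of
\begin{align*}
\|\nabla v\|^2-(nk+i)^2\|v\|^2=-\langle\partial_\nu v,f\rangle
\end{align*}
give $\|v\|_{H^1_k}^2\le Ck\|\partial_\nu v\|_\Gamma\|f\|_\Gamma$. By \eqref{eq:rellich2}, $\|\partial_\nu v\|_\Gamma^2\le\|\nabla_\Gamma f\|_\Gamma^2+C\|v\|_{H^1_k}^2$. Hence
\begin{align*}
\|\partial_\nu v\|_\Gamma+\|v\|_{H^1_k}\le C\|f\|_{H^1_k(\Gamma)}.
\end{align*}
Take $w=\chi v$ in \eqref{eq:DN}, with $\chi\in C_c^\infty(B_R)$ equal to $1$ near $\overline\Omega$. Since $\|(\Delta+n^2\lambda^2)w\|\le C\|v\|_{H^1_k}$, part (a) shows that $D_N(n\lambda):H^1_k(\Gamma)\to L^2(\Gamma)$ is uniformly bounded. By \eqref{eq:sym}, so is $D_N(n\lambda):L^2(\Gamma)\to H^{-1}_k(\Gamma)$. Interpolation gives (b).
\end{proof}

We now isolate the tangential frequencies that are nearly glancing for the interior equation. Fix $\eta\in(0,(1-n)/4]$. Choose $q\in C_c^\infty((1-2\eta,1+2\eta);[0,1])$ with $q=1$ on $[1-\eta,1+\eta]$, and define the commuting self-adjoint operators
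\begin{align*}
Q&:=q\big(\sqrt{-\Delta_\Gamma}/k\big),& B&:=(-\Delta_\Gamma-n^2k^2)_+^{1/2},\\
G&:=-BQ(2\II-Q),& W&:=\II+(\II-Q)(k^2-\Delta_\Gamma)^{1/4}.
\end{align*}
Since $1-2\eta>n$, we have $ck\le B\le Ck$ on the range of $Q$. This is where $c_1<c_0$ is used. The operator $W$ is an isomorphism from $H^{1/2}(\Gamma)$ to $L^2(\Gamma)$. The operator $G$ is nonpositive, and Weyl's law on $\Gamma$ gives
\begin{align}\label{eq:rank}
\rank G\le C_\Gamma\,\eta k^2\qquad\text{for }k\ge k_\eta,
\end{align}
with $C_\Gamma$ independent of $\eta$. All other constants in this section may depend on $\eta$.

\begin{lemma}\label{le:dec}
For $k\ge1$ and $\lambda\in\mathcal S_k$,
\begin{align*}
D_N(n\lambda)=G+WE(\lambda)W,
\end{align*}
where $E(\lambda)$ is holomorphic and $\|E(\lambda)\|_{L^2(\Gamma)\to L^2(\Gamma)}\le C$.
\end{lemma}

\begin{proof}
Write $D=D_N(n\lambda)$. We first show that, for $f,g$ in the range of $Q$,
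\begin{align}\label{eq:DB}
\|(D+B)f\|_\Gamma\le Ck^{1/2}\|f\|_\Gamma,\qquad|\langle(D+B)f,g\rangle|\le C\|f\|_\Gamma\|g\|_\Gamma.
\end{align}
In a collar on either side of $\Gamma$, let $h$ be the distance to $\Gamma$. Then
\begin{align}\label{eq:collar}
\Delta=\partial_h^2+b\,\partial_h+\Delta_h,
\end{align}
where $b$ is smooth and $\Delta_h$ is a smooth family of second order operators on $\Gamma$ with $\Delta_0=\Delta_\Gamma$. In the exterior collar, put $w_f:=\chi(h)e^{-hB}f$ and $e_f:=(\Delta+n^2\lambda^2)w_f$, where $\chi$ is a cut-off equal to $1$ near $0$. The operator $\partial_h^2+\Delta_\Gamma+n^2k^2$ annihilates $e^{-hB}f$. Therefore $\|e_f(h)\|_\Gamma\le C(k+hk^2)e^{-ckh}\|f\|_\Gamma$, and
\begin{align*}
\|w_f\|\le Ck^{-1/2}\|f\|_\Gamma,\qquad\|e_f\|\le Ck^{1/2}\|f\|_\Gamma.
\end{align*}
By \eqref{eq:DN}, $(D+B)f=\partial_\nu p$ with $p:=R_D(n\lambda)e_f$. Lemma \ref{le:ext}(a) gives the first bound in \eqref{eq:DB}, and also $\|p\|_{L^2(\Omega_+\cap B_R)}\le Ck^{-1/2}\|f\|_\Gamma$. The second bound follows from Green's formula
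\begin{align*}
\int_\Gamma\partial_\nu p\,\bar g=\int_{\Omega_+}\big(e_f\,w_{\bar g}+p\,e_{\bar g}\big).
\end{align*}

For general $f,g\in H^{1/2}(\Gamma)$, put $f_1=Qf$ and $f_2=f-f_1$, and split $g$ in the same way. Then
\begin{align*}
\langle(D-G)f,g\rangle=\langle Df_2,g_2\rangle+\langle(D+B)f_1,g_2\rangle+\langle(D+B)f_2,g_1\rangle+\langle(D+B)f_1,g_1\rangle.
\end{align*}
Each of $\|f_1\|_\Gamma$, $k^{1/2}\|f_2\|_\Gamma$ and $\|f_2\|_{H^{1/2}_k(\Gamma)}$ is at most $\|Wf\|_\Gamma$. By Lemma \ref{le:ext}(b), \eqref{eq:DB} and \eqref{eq:sym}, each of the four terms is therefore bounded by $C\|Wf\|_\Gamma\|Wg\|_\Gamma$.
\end{proof}

\subsection{Reduction to a self-adjoint operator}

For $s,t\ge0$ and $\lambda\in\mathcal S_k$, define
\begin{align}\label{eq:Tst}
J:=W\gamma,\qquad L_s:=L-s\gamma^*G\gamma,\qquad T_{s,t}(\lambda):=L_s-\lambda^2-tJ^*E(\lambda)J.
\end{align}
Lemma \ref{le:dec} says that $T_\delta=T_{\delta,\delta}$ on $\mathcal S_k$. The form of $L_s$ dominates $\|\nabla u\|^2$ and defines a self-adjoint operator in $L^2(\Omega)$ with compact resolvent. The next estimate improves on \eqref{eq:trace} by a factor $k^{-1/2}$.

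\begin{lemma}\label{le:int}
Let $k\ge1$, $s\ge0$, $F\in L^2(\Omega)$ and $g\in L^2(\Gamma)$. If $u\in H^1(\Omega)$ satisfies $(L_s-k^2)u=F+J^*g$, then
\begin{align*}
\|Ju\|_\Gamma\le Ck^{-1/2}\big(\|u\|_{H^1_k}+\|F\|\big)+C\|g\|_\Gamma,
\end{align*}
with $C$ independent of $s$.
\end{lemma}

\begin{proof}
Put $f=\gamma u$ and $\mathcal N=\|u\|_{H^1_k}+\|F\|$. The equation means that $(\Delta+k^2)u=-F$ and $\partial_\nu u=sGf+Wg$. Write $1-q=q_-+q_+$ on $[0,\infty)$, with $q_-$ supported in $[0,1-\eta]$ and $q_+$ in $[1+\eta,\infty)$. Let $Q_\pm:=q_\pm(\sqrt{-\Delta_\Gamma}/k)$. Then
\begin{align*}
\|Ju\|_\Gamma\le\|f\|_\Gamma+Ck^{1/2}\|Q_-f\|_\Gamma+\|Q_+f\|_{H^{1/2}_k(\Gamma)},
\end{align*}
and the first term is controlled by \eqref{eq:trace}.

In the interior collar, put $w_\pm:=\chi(h)Q_\pm u$. The functions $q_\pm(\cdot/k)$ form a bounded set of symbols of order zero. Hence the $Q_\pm$ form a bounded set of pseudodifferential operators of order zero \cite[Chapter XII]{Ta}, and $[\Delta_h,Q_\pm]:H^1(\Gamma)\to L^2(\Gamma)$ is uniformly bounded. By \eqref{eq:collar},
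\begin{align}\label{eq:wpm}
\|w_\pm\|_{H^1_k}+\|(\Delta+k^2)w_\pm\|\le C\mathcal N.
\end{align}
The Cauchy data of $w_\pm$ are $Q_\pm f$ and $Q_\pm\partial_\nu u$. This is clear for smooth $u$, and follows in general by density in $\{u\in H^1:\Delta u\in L^2\}$.

The trace of $w_-$ is smooth, so $w_-\in H^2(\Omega)$. Moreover $\|\nabla_\Gamma Q_-f\|_\Gamma\le(1-\eta)k\|Q_-f\|_\Gamma$. Thus \eqref{eq:rellich2} and \eqref{eq:wpm} give $\eta k^2\|Q_-f\|_\Gamma^2\le C\mathcal N^2$, which controls the second term.

For each $h$, we have $\|\nabla_\Gamma w_+(h)\|_\Gamma\ge(1+\eta)k\|w_+(h)\|_\Gamma$. If the support of $\chi$ is small enough in terms of $\eta$, it follows that $\|\nabla w_+\|^2\ge(1+\eta)k^2\|w_+\|^2$. Green's formula now yields
\begin{align*}
c\|w_+\|_{H^1_k}^2\le\|\nabla w_+\|^2-k^2\|w_+\|^2\le C\mathcal N\|w_+\|+s\langle GQ_+f,Q_+f\rangle+\|g\|_\Gamma\|WQ_+f\|_\Gamma.
\end{align*}
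The middle term is nonpositive, and $\|WQ_+f\|_\Gamma\le C\|w_+\|_{H^1_k}$ by \eqref{eq:trace}. Hence
\begin{align*}
\|Q_+f\|_{H^{1/2}_k(\Gamma)}\le C\|w_+\|_{H^1_k}\le Ck^{-1}\mathcal N+C\|g\|_\Gamma,
\end{align*}
which controls the third term.
\end{proof}

From here to the end of section \ref{sec:uniform}, operator norms are taken between $L^2$ spaces.

\begin{lemma}\label{le:pert}
There is $c_\eta>0$ with the following property. Let $k\ge1$, $\lambda\in\mathcal S_k$, $s\ge0$ and $0<a\le1$. Let $K$ be an operator on $L^2(\Omega)$ with $\|K\|\le25k$, and suppose that $\mathcal R:=(L_s+K-\lambda^2)^{-1}$ exists and $\|\mathcal R\|\le(ak)^{-1}$. Then $T_{s,t}(\lambda)+K$ is invertible for $0\le t\le c_\eta a$, and
\begin{align*}
\|(T_{s,t}(\lambda)+K)^{-1}-\mathcal R\|\le10^{-3}(ak)^{-1}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\mathcal R_\pm:=(L_s-k^2\mp ik)^{-1}$. If $u=\mathcal R_\pm F$, then $k\|u\|\le\|F\|$ and $\|\nabla u\|^2\le k^2\|u\|^2+\|F\|\|u\|$. Lemma \ref{le:int} and duality give
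\begin{align*}
\|J\mathcal R_\pm\|+\|\mathcal R_\pm J^*\|\le Ck^{-1/2}.
\end{align*}
Next let $u=\mathcal R_+J^*g$. Then $k\|u\|\le Ck^{1/2}\|g\|_\Gamma$ and $\|\nabla u\|^2\le k^2\|u\|^2+\|g\|_\Gamma\|Ju\|_\Gamma$. Lemma \ref{le:int}, with $F=iku$, gives $\|Ju\|_\Gamma\le C\|g\|_\Gamma+C(\|g\|_\Gamma\|Ju\|_\Gamma)^{1/2}$. Thus $\|J\mathcal R_+J^*\|\le C$.

The operator $Y:=\lambda^2-k^2-ik-K$ has norm at most $Ck$, and $\mathcal R=\mathcal R_++\mathcal R_+Y\mathcal R=\mathcal R_++\mathcal RY\mathcal R_+$. Therefore
\begin{align*}
\|J\mathcal R\|+\|\mathcal RJ^*\|\le Ca^{-1}k^{-1/2},\qquad\|J\mathcal RJ^*\|\le Ca^{-1}.
\end{align*}
When $t/a$ is small, it follows that
\begin{align*}
(T_{s,t}(\lambda)+K)^{-1}=\mathcal R+t\,\mathcal RJ^*E(\lambda)\big(\II-tJ\mathcal RJ^*E(\lambda)\big)^{-1}J\mathcal R,
\end{align*}
and the last term has norm at most $Ct/(a^2k)$.
\end{proof}

Combining Lemmas \ref{le:low} and \ref{le:pert}, we obtain our first theorem. The depth $c_1\sigma$ in its statement can be any number in $(0,c_0\sigma_D)$.

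\begin{theorem}\label{th:gap}
Assume \eqref{eq:H}, and let $0<\sigma<\sigma_D/n$. There exist $\tau_0,C>0$ such that, for $0<\tau\le\tau_0$, every resonance $z$ of $H_{\rho_\tau,k_\tau}$ with $\im z\ge-c_1\sigma$ satisfies
\begin{align*}
-C\tau\le\im z<0.
\end{align*}
\end{theorem}

\begin{proof}
Let $\lambda=z/c_1$. By Lemma \ref{le:red}, $\im\lambda<0$ and we may assume $\re\lambda\ge0$. Lemma \ref{le:low} covers $\re\lambda\le1$. Otherwise take $k=\re\lambda$, $\eta=(1-n)/4$, $K=0$ and $a=\min(1,|\im\lambda|)$. Self-adjointness gives $\|(L_\delta-\lambda^2)^{-1}\|\le|\im\lambda^2|^{-1}\le(ak)^{-1}$. Since $T_{\delta,\delta}(\lambda)$ is not invertible, Lemma \ref{le:pert} forces $a<\delta/c_\eta$. For $\delta<c_\eta$, this means $|\im\lambda|<\delta/c_\eta$.
\end{proof}

\begin{remark}\label{re:sharp}
The order $\tau$ is optimal, by Lemma \ref{le:low}. We add two comments on the hypotheses.
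\begin{enumerate}
\item After its second row is divided by $\delta$, the matrix \eqref{eq:block} is affine in $\delta$ and triangular at $\delta=0$. By the generalized Rouch\'e theorem, if $\kappa$ is a pole of $R_D$ with $\re\kappa>0$, then $c_0\kappa$ is a limit of resonances as $\tau\to0$. So the conclusion fails for every $\sigma>0$ when the poles of $R_D$ come arbitrarily close to $\R$.

\item Let $\Omega$ be the unit ball, $n\ge1$ and $n\delta<1$. In terms of spherical Bessel and Hankel functions, the resonances of angular momentum $\ell$ are given by $j_\ell'(\lambda)=\delta n\,j_\ell(\lambda)h_\ell'(n\lambda)/h_\ell(n\lambda)$. Fix $b\in(0,1)$, and take zeros $\mu$ of $j_\ell'$ with $\ell\to\infty$ and $\ell/\mu\to\sqrt{1-b^2}$. By Debye's formulas, the equation for $w=\lambda-\mu$ converges locally uniformly to
\begin{align*}
b\sin(bw)=-i\delta\sqrt{n^2-1+b^2}\,\cos(bw).
\end{align*}
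It has the root $w=-ib^{-1}\operatorname{artanh}(\delta\sqrt{n^2-1+b^2}/b)$ when the argument is less than $1$. Varying $b$, we see that the numbers $\im\lambda$ are dense in $(-\infty,-\operatorname{artanh}(n\delta)]$, as the Sabine law of \cite{G19} predicts. So the condition $c_1<c_0$ cannot be dropped.
\end{enumerate}
\end{remark}

\section{Uniform asymptotics of Fabry-P\'erot resonances}\label{sec:uniform}

We now compare the real parts of the resonances with the Neumann frequencies. Take $\delta$ so small that $\lambda_\pm$ are the only characteristic values with $|\im\lambda|\le\sigma$ and $|\re\lambda|\le\mu_1/2$. Let $N_\delta(r)$ be the number of characteristic values, counted with multiplicity, with
\begin{align*}
|\im\lambda|\le\sigma,\qquad\mu_1/2<\re\lambda\le r.
\end{align*}
In particular, $N_0(r)=\#\{j\ge1:\mu_j\le r\}$. The sharp Weyl law for smooth domains \cite{Se,SV} states that
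\begin{align}\label{eq:weyl}
N_0(r)=\frac{|\Omega|}{6\pi^2}r^3+O(r^2),\qquad r\ge1.
\end{align}
Hence an interval of bounded length near $r$ contains $O(r^2)$ of the $\mu_j$.

\subsection{Comparison of the counting functions}

We open a spectral gap near $r$ by a finite rank perturbation and estimate the resulting determinant. This method is due to Markus and Matsaev \cite{MM}; see also Sj\"ostrand \cite{Sj}. Here the self-adjoint model \eqref{eq:Tst} is valid only near one frequency, so we count the characteristic values that cross a short vertical segment as the parameters vary.

\begin{lemma}\label{le:count}
There is $C_*$, depending only on $\Omega$, with the following property. For every $\eta\in(0,(1-n)/4]$ and $a\in(0,\min(1,\sigma)/8]$, there exist $\delta_1,r_1>0$ such that
\begin{align*}
|N_\delta(r)-N_0(r)|\le13\big[N_0(r+50a)-N_0(r-50a)\big]+C_*\eta r^2,\qquad0<\delta\le\delta_1,\quad r\ge r_1.
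\end{align*}
\end{lemma}

\begin{proof}
We use \eqref{eq:Tst} with $k=r$ large. Choose $\delta_1\le c_\eta a$ so small that, by Theorem \ref{th:gap}, all the values counted by $N_s$ for $s\le\delta_1$ have $|\im\lambda|<a$. Throughout, $(s,t)\in[0,\delta]^2$.

\textbf{Step 1}: We construct a determinant. Let $\widetilde N_s(x)$ be the number of eigenvalues of $L_s$ not exceeding $x^2$. The min-max principle gives
\begin{align}\label{eq:minmax}
0\le\widetilde N_0(x)-\widetilde N_s(x)\le\rank G.
\end{align}
Choose $\phi\in C_c((-2,2);[0,1])$ equal to $1$ on $[-1,1]$, and set
\begin{align*}
K_s:=25iar\,\phi\Big(\frac{L_s-r^2}{25ar}\Big).
\end{align*}
This operator is norm continuous in $s$. Since $|\mu^2-r^2|<50ar$ implies $|\mu-r|<50a$ for $\mu\ge0$, inequality \eqref{eq:minmax} gives
\begin{align*}
\rank K_s\le M:=N_0(r+50a)-N_0(r-50a)+\rank G.
\end{align*}
On the disc $\mathbb D:=\{|\lambda-r|\le8a\}\subset\mathcal S_r$ we have $|\lambda^2-r^2|\le24ar$. The eigenvalues of the normal operator $L_s+K_s$ are at distance at least $25ar$ from $r^2$. So Lemma \ref{le:pert} applies, and $\|(T_{s,t}+K_s)^{-1}\|\le2/(ar)$ on $\mathbb D$. Define
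\begin{align*}
d_{s,t}(\lambda):=\det\big(\II-K_s(T_{s,t}(\lambda)+K_s)^{-1}\big).
\end{align*}
This function is jointly continuous and holomorphic in $\lambda$. Its zeros are the characteristic values of $T_{s,t}$, with the same multiplicities, and
\begin{align}\label{eq:up}
|d_{s,t}|\le51^M\quad\text{on }\mathbb D.
\end{align}
Let $x\in[r-a,r+a]$. At $\lambda=x\pm ia$ we have $|\im\lambda^2|\ge ar$, so Lemma \ref{le:pert} also applies with $K=0$. Since $1/d_{s,t}=\det(\II+K_sT_{s,t}^{-1})$, we obtain
\begin{align}\label{eq:down}
|d_{s,t}(x\pm ia)|\ge51^{-M}.
\end{align}

\textbf{Step 2}: We express the counting functions through $d_{s,t}$. By \eqref{eq:down}, there are continuous branches $\theta_\pm(s,t,x)$ of $\arg d_{s,t}(x\pm ia)$ on $[0,\delta]^2\times[r-a,r+a]$. Call $x$ admissible for $(s,t)$ if $d_{s,t}$ has no zero on the segment from $x-ia$ to $x+ia$. For each $(s,t)$, this excludes finitely many $x$. For admissible $x$, let $V(s,t,x)$ be the increment of $\arg d_{s,t}$ along that segment, and put
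\begin{align*}
\Psi(s,t,x):=\frac1{2\pi}\big(V+\theta_--\theta_+\big)(s,t,x)\in\mathbb Z.
\end{align*}
This function is locally constant. By the argument principle, $\Psi(s,t,x_2)-\Psi(s,t,x_1)$ is the number of zeros of $d_{s,t}$ in $(x_1,x_2)+i(-a,a)$. Since $T_{s,s}=T_s$ and $T_{s,0}=L_s-\lambda^2$, the quantities
\begin{align*}
N_s(x)-\Psi(s,s,x)\qquad\text{and}\qquad\widetilde N_s(x)-\Psi(s,0,x)
\end{align*}
do not depend on the admissible point $x$. They are also locally constant in $s$. For the first, this follows from the generalized Rouch\'e theorem on the rectangle $(\mu_1/2,x)+i(-a,a)$, and for the second from the continuity of the eigenvalues. Both are therefore constant on $[0,\delta]$. With \eqref{eq:minmax}, this gives, for all but finitely many $x$,
\begin{align}\label{eq:cross}
|N_\delta(x)-N_0(x)|\le\rank G+|\Psi(\delta,\delta,x)-\Psi(\delta,0,x)|.
\end{align}

\textbf{Step 3}: We estimate the last term. For $|y|\le4a$, put
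\begin{align*}
p(y):=\frac{d_{s,t}(x+ia-iy)}{d_{s,t}(x+ia)},\qquad p_1(y):=\tfrac12\big(p(y)+\overline{p(\bar y)}\big).
\end{align*}
Then $p_1$ is holomorphic, $p_1(0)=1$, and $|p_1|\le51^{2M}$ by \eqref{eq:up} and \eqref{eq:down}. By Jensen's formula, $p_1$ has at most $2M\log_251\le12M$ zeros in $|y|\le2a$. For real $y$ we have $p_1=\re p$, and on an interval free of zeros of $\re p$ the argument of $p$ changes by at most $\pi$. Hence $|V|\le\pi(12M+1)$.

At $\lambda=x\pm ia$ we have the identity
\begin{align*}
\frac{d_{\delta,0}}{d_{\delta,t}}=\det\Big(\II+K_\delta\big(T_{\delta,t}^{-1}-T_{\delta,0}^{-1}\big)\big(\II-K_\delta(T_{\delta,0}+K_\delta)^{-1}\big)\Big).
\end{align*}
The operator added to $\II$ has rank at most $M$. By Lemma \ref{le:pert}, its norm is at most $25\cdot10^{-3}\cdot26<1$ for all $t\in[0,\delta]$. Thus $|\theta_\pm(\delta,\delta,x)-\theta_\pm(\delta,0,x)|\le\pi M/2$.

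The right-hand side of \eqref{eq:cross} is therefore at most $\rank G+13M+1$. Letting $x\downarrow r$ and using \eqref{eq:rank} completes the proof.
\end{proof}

\subsection{Weyl law and uniform convergence}

To pass from counting functions to individual resonances, we must exclude intervals of fixed length that contain only $o(r^2)$ Neumann frequencies. Such intervals exist on a hemisphere. The following lemma, proved in Appendix \ref{sec:dens}, shows that they do not exist for a Euclidean domain. It would follow from the two-term Weyl law, but that law is known only under a hypothesis on the periodic billiard trajectories \cite{Iv,SV}.

\begin{lemma}\label{le:dens}
For every bounded domain $\Omega\subset\R^3$ with smooth boundary and every $\vep>0$,
\begin{align*}
\liminf_{r\to\infty}r^{-2}\big(N_0(r+\vep)-N_0(r)\big)>0.
\end{align*}
\end{lemma}

We can now prove the main result.

\begin{theorem}\label{th:main}
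Assume \eqref{eq:H}, and let $0<\sigma<\sigma_D/n$. There exist $\tau_0,C>0$ such that, for $0<\tau\le\tau_0$, the resonances of $H_{\rho_\tau,k_\tau}$ in $\im z\ge-c_1\sigma$, repeated according to multiplicity, are the two Minnaert resonances $c_1\lambda_\pm$ and
\begin{align*}
z_j(\tau),\quad-\overline{z_j(\tau)},\qquad j=1,2,\dots,
\end{align*}
where $0<\re z_1(\tau)\le\re z_2(\tau)\le\cdots$ and $-C\tau\le\im z_j(\tau)<0$. They satisfy
\begin{align}\label{eq:main1}
\Big|\#\{j:\re z_j(\tau)\le r\}-\frac{|\Omega|}{6\pi^2c_1^3}r^3\Big|\le Cr^2,\qquad r\ge1,
\end{align}
and
\begin{align}\label{eq:main2}
\lim_{\tau\to0}\ \sup_{j\ge1}\,|z_j(\tau)-\omega_j|=0.
\end{align}
\end{theorem}

\begin{proof}
Let $\lambda_j=z_j/c_1$ be the characteristic values counted by $N_\delta$, ordered by real part. Lemma \ref{le:red} and Theorem \ref{th:gap} identify them with resonances and bound their imaginary parts. Lemma \ref{le:count}, with any fixed $\eta$ and $a$, and \eqref{eq:weyl} give \eqref{eq:main1} for large $r$. The remaining $r$ are covered by monotonicity. In particular, the sequence is infinite.

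Let $0<\vep\le1$. By Lemma \ref{le:dens} and \eqref{eq:weyl}, there are $c_\vep,C_0>0$ such that, for large $r$, each interval $(y,y+\vep]$ with $|y-r|\le2$ contains between $c_\vep r^2$ and $C_0r^2$ of the $\mu_j$. Choose a large integer $m$ and a small $\eta$ with
\begin{align*}
13C_0/m+4C_*\eta\le c_\vep,
\end{align*}
and such that $\eta$ and $a:=\vep/(100m)$ are allowed in Lemma \ref{le:count}. Divide $(r,r+\vep]$ into $m$ intervals of length $100a$. One of them, with midpoint $x$, contains at most $C_0r^2/m$ of the $\mu_j$. Lemma \ref{le:count} gives $|N_\delta(x)-N_0(x)|\le c_\vep r^2$, and so
\begin{align*}
N_\delta(r)\le N_\delta(x)\le N_0(r+\vep)+c_\vep r^2\le N_0(r+2\vep).
\end{align*}
The same argument applies to $(r-\vep,r]$. Hence there are $r_2,\delta_2>0$, depending on $\vep$, such that
\begin{align}\label{eq:sandwich}
N_0(r-2\vep)\le N_\delta(r)\le N_0(r+2\vep),\qquad r\ge r_2,\quad0<\delta\le\delta_2.
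\end{align}
Suppose that $\mu_j\ge r_2+3$. Then $N_\delta(\mu_j+2\vep)\ge j$, while $N_\delta(r)<j$ for $r_2\le r<\mu_j-2\vep$. Thus $|\re\lambda_j-\mu_j|\le2\vep$ for $\delta\le\delta_2$. For the finitely many remaining $j$, Lemma \ref{le:low} shows that $\lambda_j\to\mu_j$. Since $|\im\lambda_j|\le C\delta$ and $\vep$ is arbitrary, \eqref{eq:main2} follows.
\end{proof}

\begin{remark}
Suppose that the periodic billiard trajectories in $\Omega$ have measure zero, as they do for the ball. Then Ivrii's two-term formula \cite{Iv} and \eqref{eq:sandwich} give
\begin{align*}
\lim_{\delta\to0}\ \limsup_{r\to\infty}\ r^{-2}\Big|N_\delta(r)-\frac{|\Omega|}{6\pi^2}r^3-\frac{|\Gamma|}{16\pi}r^2\Big|=0.
\end{align*}
In particular, the remainder in \eqref{eq:main1} cannot be replaced by $o(r^2)$.
\end{remark}

\section{Width of the resonance-free strip for a fast resonator}\label{sec:fast}

In this section $c_1\ge c_0$, and $\Gamma$ is only Lipschitz. By Remark \ref{re:sharp}, the upper bound for $|\im\lambda|$ in Lemma \ref{le:low}(b) need not be uniform in the frequency. We show that the lower bound is uniform, under the following condition.

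\begin{definition}
The pair $(\Omega,n)$ satisfies the multiplier condition if there is $\varphi\in C^\infty(\R^3)$ with positive definite Hessian such that $Z:=\nabla\varphi$ and its tangential part $Z_T$ satisfy
\begin{align*}
Z\cdot\nu\ge c>0,\qquad|Z_T|\le\vartheta\,Z\cdot\nu\qquad\text{a.e. on }\Gamma,
\end{align*}
where either $\vartheta^2<n^2-1$, or $\vartheta=0$ and $n=1$.
\end{definition}

\begin{remark}\label{re:ex}
The condition holds in each of the following cases.
\begin{enumerate}[(a)]
\item $\Omega$ is convex and $C^1$, and $c_1>c_0$. Indeed, the gauge function of $\Omega$ is convex and $C^1$ near $\Gamma$, with gradient a positive multiple of $\nu$. Mollifying it and adding $\vep|x|^2$ makes $\vartheta$ as small as we like.
\item $0\in\Omega$ and $x\cdot\nu\ge b|x|$ a.e. on $\Gamma$, for some $b>c_0/c_1$. Here $\varphi=|x|^2/2$. This covers the cube when $c_1>\sqrt3c_0$, and every Lipschitz domain that is star-shaped with respect to a ball when $c_1/c_0$ is large enough.
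\item $\Omega$ is smooth and convex with positive curvature, and $c_1=c_0$. Here $\varphi$ is a regularized maximum of the squared gauge function and $\vep(1+|x|^2)$.
\end{enumerate}
\end{remark}

Like \cite{MS}, we use Morawetz multipliers on both sides of $\Gamma$. The difference is that we add the interior and exterior identities with equal weights, and not with the weights $1$ and $\delta$ of the energy. This leaves a tangential cross term, which we control with the interior identity.

\begin{lemma}\label{le:mor}
Assume the multiplier condition. There exist $\delta_0,k_*,C>0$ such that the following holds for $0<\delta\le\delta_0$ and $k\ge k_*$. Let $F\in L^2$ have compact support in $B_R$, and let $U\in H^1_{\rm loc}(\R^3)$ be outgoing, with restrictions $u$ to $\Omega$ and $v$ to $\Omega_+$ satisfying
\begin{align*}
(\Delta+k^2)u=F,\qquad(\Delta+n^2k^2)v=F,\qquad\partial_\nu u=\delta\,\partial_\nu v.
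\end{align*}
Then $\|U\|_{H^1_k(B_R)}\le C\delta^{-1}\|F\|$.
\end{lemma}

\begin{proof}
Put $f=\gamma u$ and $\psi=\partial_\nu v$. All volume norms are taken inside $B_R$.

\textbf{Step 1}: We check the boundary regularity. By Ne\v cas' theorem \cite[Theorem 4.24]{McL}, an $H^1$ function on one side of $\Gamma$ with Laplacian in $L^2$ has its trace in $H^1(\Gamma)$ if and only if its normal derivative is in $L^2(\Gamma)$. Let $\mathcal T$ be the interior Neumann-to-Dirichlet map of $\Delta-1$. It follows that $\mathcal TD_N(i)$ is bounded on both $H^{1/2}(\Gamma)$ and $H^1(\Gamma)$, that $\psi-D_N(i)f\in L^2(\Gamma)$, and that $f-\delta\mathcal T\psi\in H^1(\Gamma)$. Thus $(\II-\delta\mathcal TD_N(i))f\in H^1(\Gamma)$. For small $\delta$, independently of $k$, a Neumann series gives $f\in H^1(\Gamma)$ and $\psi\in L^2(\Gamma)$. With this regularity, \eqref{eq:rellich} can be integrated over Lipschitz domains; see \cite[Section 4]{MS}.

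\textbf{Step 2}: We write down the identities. Replace $\varphi$ by a regularized maximum of $\varphi$ and $A(|x|^2-R_1^2)/2$, where $\overline\Omega\subset B_{R_1}$, $R_1<R$ and $A$ is large. The Hessian $\varphi''$ stays positive definite, $Z$ is unchanged near $\overline\Omega$, and $Z=Ax$ near $\partial B_R$. Let $m=\Delta\varphi/2$, and put
\begin{gather*}
P^2:=\int_\Gamma(Z\cdot\nu)|\psi|^2,\qquad X^2:=\int_\Gamma(Z\cdot\nu)|\nabla_\Gamma f|^2,\qquad Y^2:=k^2\int_\Gamma(Z\cdot\nu)|f|^2,\\
I:=2\re\int_\Gamma(Z_T\cdot\nabla_\Gamma\bar f+m\bar f)\psi,\qquad\zeta:=\int_{\partial B_R}\bar v\,\partial_rv,\qquad
\mathcal E:=k^{-1}\|U\|_{H^1_k}^2+\|F\|\|U\|_{H^1_k}.
\end{gather*}
By \eqref{eq:trace}, $\|f\|_\Gamma^2+\|U\|^2\le C\mathcal E$, and so $|I|\le2\vartheta XP+C\mathcal E^{1/2}P$. Integrating \eqref{eq:rellich} gives
\begin{align}
2\int_\Omega\varphi''(\nabla u,\nabla\bar u)&=\delta^2P^2-X^2+Y^2+\delta I+O(\mathcal E),\label{eq:in}\\
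2\int_{\Omega_+\cap B_R}\varphi''(\nabla v,\nabla\bar v)&=-P^2+X^2-n^2Y^2-I+A(\Sigma+3\re\zeta)+O(\mathcal E),\label{eq:out}
\end{align}
where $\Sigma:=R\int_{\partial B_R}(|\partial_rv|^2-|\nabla_{\partial B_R}v|^2+n^2k^2|v|^2)$. Outgoing solutions satisfy
\begin{align}\label{eq:ML}
\re\zeta\le0,\qquad\Sigma+2\re\zeta\le2nkR\im\zeta;
\end{align}
see \cite[Lemma 2.1]{CM} and \cite[Section 4]{MS}. Finally, Green's formula gives
\begin{align}\label{eq:green}
\int_\Omega F\bar u=\delta\langle\psi,f\rangle-\|\nabla u\|^2+k^2\|u\|^2,\qquad
\int_{\Omega_+}F\bar v=\zeta-\langle\psi,f\rangle-\|\nabla v\|^2+n^2k^2\|v\|^2.
\end{align}

\textbf{Step 3}: We combine them. The left-hand side of \eqref{eq:in} is nonnegative, so $X\le Y+C\delta P+C\mathcal E^{1/2}$. Consequently,
\begin{align*}
(1-\delta^2)P^2+(n^2-1)Y^2+(1-\delta)I
&\ge\big[P^2+(n^2-1)Y^2-2\vartheta PY\big]-C\delta P^2-C\mathcal E^{1/2}P\\
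&\ge cP^2-C\mathcal E
\end{align*}
for small $\delta$, by the hypothesis on $\vartheta$. Adding \eqref{eq:in} and \eqref{eq:out} and using \eqref{eq:ML}, we get
\begin{align*}
\|\nabla U\|^2+P^2+|\re\zeta|\le C(\mathcal E+k|\im\zeta|).
\end{align*}
The real parts of \eqref{eq:green} give the same bound for $k^2\|U\|^2$. The imaginary parts give $k|\im\zeta|\le\delta^{-1}\|F\|\|U\|_{H^1_k}$. Therefore
\begin{align*}
\|U\|_{H^1_k}^2\le Ck^{-1}\|U\|_{H^1_k}^2+C\delta^{-1}\|F\|\|U\|_{H^1_k},
\end{align*}
and the lemma follows for large $k$.
\end{proof}

\begin{theorem}\label{th:fast}
Assume the multiplier condition; for instance, let $\Omega$ be convex and $C^1$, and let $c_1>c_0$. There exist $\tau_0,c,C>0$ such that, for $0<\tau\le\tau_0$,
\begin{align*}
c\tau\le\inf\{|\im z|:\ z\text{ is a resonance of }H_{\rho_\tau,k_\tau}\}\le C\tau.
\end{align*}
Moreover, for $\chi\in C_c^\infty(B_R;[0,1])$ and real $z$ with $|z|\ge c_1k_*$,
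\begin{align*}
\|\chi R_{H_{\rho_\tau,k_\tau}}(z)\chi\|_{L^2(\R^3)\to L^2(\R^3)}\le\frac C{\tau|z|}.
\end{align*}
\end{theorem}

\begin{proof}
The resolvent bound follows at once from Lemma \ref{le:mor}. Lemmas \ref{le:red} and \ref{le:low} give the upper bound for the infimum, and the lower bound for resonances with $|\re\lambda|\le k_*$. It remains to treat a resonance at $\lambda=k-iy$ with $k\ge k_*$ and $0\le y\le1$. We use a standard perturbation argument, due to Vodev and also used in \cite{MS}.

Let $U\ne0$ be an outgoing resonant state. Take $\chi_0,\chi_1\in C_c^\infty(B_R)$ with $\chi_1=1$ near $\overline\Omega$ and $\chi_0=1$ near $\supp\chi_1$. Then $(1-\chi_0)U=R_0(n\lambda)g$, where $g:=[\Delta,\chi_0]U$. The free resolvent is uniformly bounded from $L^2(B_R)$ to $H^1_k(B_R)$ at bounded distance from $nk$ \cite[Theorem 3.1]{DZ}. By Cauchy's estimate, $w:=(R_0(nk)-R_0(n\lambda))g$ therefore satisfies
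\begin{align*}
\|w\|_{H^1_k(B_R)}\le Cy\|U\|_{H^1_k(B_R)}.
\end{align*}
The function $U+(1-\chi_1)w$ equals $U$ near $\overline\Omega$ and $R_0(nk)g$ outside $\supp\chi_0$. It satisfies the hypotheses of Lemma \ref{le:mor} with
\begin{align*}
F=(k^2-\lambda^2)U\ \text{ in }\Omega,\qquad F=n^2(k^2-\lambda^2)\chi_0U-[\Delta,\chi_1]w\ \text{ in }\Omega_+.
\end{align*}
Since $\|F\|\le Cy\|U\|_{H^1_k(B_R)}$, we obtain $\|U\|_{H^1_k(B_R)}\le Cy\delta^{-1}\|U\|_{H^1_k(B_R)}$. Hence $y\ge c\delta$.
\end{proof}

\begin{remark}
For a smooth convex resonator with positive curvature, Theorem \ref{th:gap} applies when $c_1<c_0$ and Theorem \ref{th:fast} when $c_1\ge c_0$. Neither extends to the other range, by Remark \ref{re:sharp} and \cite{PV} respectively. Thus the wave speeds decide which half of the estimate $|\im z|=\Theta(\tau)$ of \cite{LS} is uniform in the frequency.
\end{remark}

\begin{appendices}
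\section{Auxiliary results}\label{sec:app}

\subsection{Gohberg and Sigal theory}\label{sec:GS}

Let $T(\lambda)$ be a holomorphic family of Fredholm operators on a connected open set, invertible at some point. Its characteristic values are isolated. The multiplicity of one of them is $\frac1{2\pi i}\operatorname{tr}\oint T'(\lambda)T(\lambda)^{-1}d\lambda$, taken over a small circle. We use the following facts from \cite{GS}; see also \cite[Appendix C]{DZ}.
\begin{enumerate}[(a)]
\item The multiplicity is the total length of a canonical system of Jordan chains. It is unchanged under multiplication by invertible holomorphic families, and hence under passage to a Schur complement.
\item If $T(\lambda)-\II$ has finite rank, the multiplicity is the order of vanishing of $\det T(\lambda)$.
\item (Generalized Rouch\'e theorem.) The total multiplicity inside a contour is constant along any norm continuous deformation through such families that stays invertible on the contour.
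\end{enumerate}

\subsection{A lemma on billiards}

Let $\Omega\subset\R^3$ be any bounded domain with smooth boundary. A unit speed billiard trajectory in $\Omega$ is called regular if it is defined for all times, meets $\Gamma$ only transversally, and has finitely many reflections in each bounded time interval. Almost every trajectory is regular \cite[Chapter 6]{CFS}.

\begin{lemma}\label{le:bill}
For every $T>0$, there is a regular trajectory that has no period in $(0,T]$.
\end{lemma}

\begin{proof}
Suppose that every regular trajectory has a period in $(0,T]$. Let
\begin{align*}
\mathcal M:=\{(y,e)\in\Gamma\times\mathbb S^2:\ e\cdot\nu(y)<0\},
\end{align*}
and let $\beta$ be the billiard map. We identify $\mathcal M$ locally with the four-dimensional manifold of oriented lines $x+\R e$. Transversal reflections are local diffeomorphisms of this manifold and preserve the symplectic form
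\begin{align*}
\varpi\big((\dot x,\dot e),(\dot x',\dot e')\big)=\dot e\cdot\dot x'-\dot e'\cdot\dot x.
\end{align*}
In this proof, trajectories are continued straight through tangential contacts with $\Gamma$.

\textbf{Step 1}: We remove an exceptional set. Call a tangency at $y$ in the direction $e$ degenerate if the second fundamental form vanishes on $e$. The map from the three-dimensional unit tangent bundle of $\Gamma$ to the space of lines is an immersion exactly at the nondegenerate points. By the area formula, the lines with a degenerate tangency form a set of zero three-dimensional Hausdorff measure $\mathcal H^3$. The nondegenerate tangencies are described by countably many embedded hypersurfaces.

Consider the broken lines with $j$ transversal reflections on $\Gamma$, all other intersections with $\Gamma$ being ignored. They form a second countable manifold, on which each of the $j+1$ lines is a local coordinate. We can therefore pull the above sets back to $\mathcal M$ by countably many local diffeomorphisms. This gives an $\mathcal H^3$-null set $\mathcal X_1$ and a countable family of hypersurfaces.

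Let $\{s=0\}$ and $\{s'=0\}$ be two of these hypersurfaces. The common points at which $s'|_{\{s=0\}}$ has a nonzero derivative of order one or two lie in a countable union of surfaces, by the implicit function theorem. At any other common point $l_0$,
\begin{align}\label{eq:contact}
s'(l)=\alpha(l)s(l)+O(|l-l_0|^3),\qquad\alpha\text{ smooth},\quad\alpha(l_0)\ne0.
\end{align}
Let $\mathcal X$ be the union of $\mathcal X_1$ and all these surfaces. Then $\mathcal H^3(\mathcal X)=0$. A trajectory starting outside $\mathcal X$ stays in $\overline\Omega$. It has infinitely many successive transversal reflections, with finitely many nondegenerate tangencies between consecutive ones.

\textbf{Step 2}: We describe the passage near such a tangency. Let $\varrho$ be the signed distance to $\Gamma$, positive in $\Omega$. Along the tangent line, $\varrho$ has a local minimum with second derivative $b>0$. For a nearby line $l$, let $s(l)$ be the corresponding local minimum. Then $s$ is smooth, and $ds=\nabla\varrho\cdot\dot x$ at the point of tangency.

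Let $g(l)$ be the line after the passage. If $s(l)\ge0$, then $g(l)=l$. If $s(l)<0$, the line hits $\Gamma$ with $e\cdot\nabla\varrho=-(1+o(1))\sqrt{2b|s(l)|}$. The reflection reverses this quantity, and there is no second reflection nearby because $\varrho$ is convex along the new line. As $l$ tends to the tangent line, we thus have, in local coordinates,
\begin{align}\label{eq:kick}
g(l)=l+|s(l)|^{1/2}\big(2\sqrt{2b}\,V_s+o(1)\big),\qquad s(g(l))=(1+o(1))s(l).
\end{align}
Here $V_s$ is the variation $(\dot x,\dot e)=(0,\nabla\varrho)$ at the point of tangency. It is characterized by $\varpi(V_s,\cdot)=ds$, so \eqref{eq:kick} is invariant under symplectic changes of coordinates. Since $g$ is continuous, each finite initial piece of a trajectory starting outside $\mathcal X$ depends continuously on the initial point.

\textbf{Step 3}: Let $l_0\notin\mathcal X$ have a forward trajectory of infinite length. We show that it is regular, and that some power of $\beta$ is the identity near $l_0$.

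Regular points are dense, and near $l_0$ their least periods lie in a compact subset of $(0,T]$. By continuity, the trajectory of $l_0$ is periodic. Let $\mathcal F$ be the continuous return map along it. Each regular $l$ near $l_0$ satisfies $\mathcal F^j(l)=l$ for some $j\ge1$ bounded independently of $l$. By density, $\mathcal F^N$ is the identity near $l_0$ for some $N$. It remains to exclude tangencies.

Suppose that there are $p\ge1$ tangencies in $N$ periods. Transport the passage maps to $l_0$ by the smooth symplectic maps that take only the transversal reflections into account. This gives maps $g_1,\dots,g_p$ of the form \eqref{eq:kick}, with functions $s_1,\dots,s_p$, such that $\mathcal F^N$ is $g_p\circ\dots\circ g_1$ followed by a local diffeomorphism fixing $l_0$. Hence $g_p\circ\dots\circ g_1$ is smooth. By \eqref{eq:contact}, $s_i=\alpha_is_1+O(|l-l_0|^3)$, and so $V_{s_i}=\alpha_i(l_0)V_{s_1}$.

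Take $l$ with $s_1(l)=-\vep$ and $|l-l_0|=O(\vep)$, and put $l_i:=g_i\circ\dots\circ g_1(l)$. We claim that
\begin{align*}
l_i=l_0+\sqrt\vep\,\big(b_iV_{s_1}+o(1)\big),\qquad s_1(l_i)=-(1+o(1))\vep,\qquad0<b_1\le b_2\le\cdots.
\end{align*}
For $i=1$ this is \eqref{eq:kick}. If it holds for $i-1$, then $s_i(l_{i-1})=-(\alpha_i(l_0)+o(1))\vep$, because the cubic error is $O(\vep^{3/2})$. If $\alpha_i(l_0)<0$, then $l_i=l_{i-1}$. If $\alpha_i(l_0)>0$, then \eqref{eq:kick} adds a positive multiple of $\sqrt\vep\,V_{s_1}$, and preserves $s_i$, hence $s_1$, to leading order. This proves the claim. It follows that $|l_p-l_0|\ge c\sqrt\vep$, which contradicts smoothness.

\textbf{Step 4}: We reach a contradiction. Near a point of $\Gamma$ farthest from the origin, $\Omega$ is convex with positive curvature. For $y$ in this region and a unit tangent vector $e$, consider the curve
\begin{align*}
\phi\mapsto\big(y,\ e\cos\phi-\nu(y)\sin\phi\big)\in\mathcal M,\qquad0<\phi<\pi/2.
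\end{align*}
For almost every $(y,e)$, this curve avoids $\mathcal X$, because $\mathcal H^3(\mathcal X)=0$, and contains a regular point, by Fubini's theorem. Fix such a curve. By Step 3, some $\beta^m$ is the identity near this regular point. Let $\mathcal I$ be the maximal open arc through it that consists of regular points near which $\beta^m$ is the identity. Closed billiard polygons are critical points of the perimeter, so the total length $\ell>0$ of the first $m$ chords is constant on $\mathcal I$.

Suppose that $\mathcal I$ has an endpoint $l_*$ on the curve. Up to its $jm$-th transversal reflection, the trajectory of $l_*$ is a limit of pieces of trajectories from $\mathcal I$ with at least $jm$ reflections. So it has length at least $j\ell$, for every $j$, and Step 3 applies to $l_*$. Thus $l_*$ is regular, and the germ $\mathcal G$ of $\beta^m$ at $l_*$ is smooth. By continuity, $\mathcal G$ fixes $l_*$ and has differential $\II$ there. By Step 3, it has finite order $N$. In local coordinates, $\mathcal P:=\sum_{j=0}^{N-1}\mathcal G^j$ is a local diffeomorphism with $\mathcal P\circ\mathcal G=\mathcal P$. Hence $\mathcal G$ is the identity, contrary to the maximality of $\mathcal I$.

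So $\mathcal I$ is the whole curve. But the curvature is positive near $y$, so the first $m$ chords have total length $O(\phi)$ as $\phi\to0$. This contradicts $\ell>0$.
\end{proof}

\subsection{Proof of Lemma \ref{le:dens}}\label{sec:dens}

\begin{proof}[Proof of Lemma \ref{le:dens}]
We use a microlocalized wave trace, in the manner of Duistermaat and Guillemin \cite{DG}. Take a nonzero real even Schwartz function $\psi$ with $\supp\hat\psi\subset(-1/2,1/2)$, and put
\begin{align*}
g(s):=(\vep^2/4-s^2)\,\psi(Ts)^2.
\end{align*}
Then $\supp\hat g\subset(-T,T)$, and $g(s)\le0$ for $|s|\ge\vep/2$. Fix $T>\operatorname{diam}\Omega$ so large that $\int g>0$.

Let $(x_0,\xi_0)\in\Omega\times\mathbb S^2$ lie on the trajectory given by Lemma \ref{le:bill}, and let $t_0:=\dist(x_0,\Gamma)/2$. By continuity, there is a neighborhood $\mathcal V$ of $(x_0,\xi_0)$ whose trajectories have only finitely many reflections, all transversal, for $|t|\le T$, and do not meet $\mathcal V$ for $t_0/2\le|t|\le T$. Let $A$ be a classical pseudodifferential operator of order zero, microsupported in the cone over $\mathcal V$, with principal symbol $a_0\not\equiv0$ and with kernel supported within distance $t_0/2$ of $x_0$ in each variable. If $e_j$ are orthonormal Neumann eigenfunctions, consider the distribution
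\begin{align*}
\Theta(t):=\operatorname{tr}\big(A\cos(t\sqrt L)A^*\big)=\sum_j\cos(t\mu_j)\|Ae_j\|^2.
\end{align*}
Singularities of solutions of the Neumann wave equation propagate along transversally reflected rays \cite{MeS}. Hence $A\cos(t\sqrt L)A^*$ has a smooth kernel, and $\Theta$ is smooth, for $t_0/2<|t|<T$. For $|t|<t_0$, finite speed of propagation allows us to replace $L$ by the Laplacian of $\R^3$. There
\begin{align*}
\Theta(t)=\frac1{(2\pi)^3}\int_{\R^3}\cos(t|\xi|)\,\|Ae^{ix\cdot\xi}\|^2d\xi,\qquad
\|Ae^{ix\cdot\xi}\|^2=\int\big|a_0(x,\xi/|\xi|)\big|^2dx+O(|\xi|^{-1}).
\end{align*}
Now $g(\mu-r)+g(\mu+r)=\pi^{-1}\int\hat g(t)\cos(tr)\cos(t\mu)\,dt$. Split $\hat g$ by an even cut-off supported in $(-t_0,t_0)$ and equal to $1$ near $[-t_0/2,t_0/2]$. The outer part, and the terms $g(\mu+r)$, contribute rapidly decreasing functions of $r$. The inner part is computed from the last display. We obtain
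\begin{align*}
\sum_jg(\mu_j-r)\|Ae_j\|^2=\frac{r^2}{(2\pi)^3}\int_\R g\,\int_{\Omega\times\mathbb S^2}|a_0|^2+O(r).
\end{align*}
The coefficient of $r^2$ is positive, and the left-hand side is at most $C\,\#\{j:|\mu_j-r|<\vep/2\}$. This proves the lemma.
\end{proof}
\end{appendices}

\end{document}
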